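\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Om}{\Omega}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Convex and generic domains with\\ non-plurisubharmonic squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
In every dimension $n\ge2$ the ball has arbitrarily small strongly convex real-analytic deformations whose squeezing function is not plurisubharmonic. The same failure is generic among strictly pseudoconvex domains in the $C^s$ topology for $2\le s<4$. Generically the maximum principle even fails by arbitrarily large factors near every boundary point, and for this statement the bound $s<4$ is sharp. In the plane, no smoothly bounded triply connected domain has a subharmonic squeezing function.\par}

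\section{Introduction}

This paper is about the maximum principle for squeezing functions. These functions grew out of the work of Liu, Sun and Yau \cite{LSY} and of Yeung \cite{Y} on domains which, like Teichm\"uller spaces, are uniformly comparable to the unit ball $\B$ at all their points. The general definition is due to Deng, Guan and Zhang \cite{DGZ12}.

\begin{definition}
The \emph{squeezing function} $S_\Om$ of a bounded domain $\Om\subset\C^n$ assigns to $p\in\Om$ the supremum of all $r>0$ for which there is an injective holomorphic map $f:\Om\to\B$ with $f(p)=0$ and $r\B\subset f(\Om)$.
\end{definition}

The function $S_\Om$ is continuous and biholomorphically invariant, and it takes the value $1$ only if $\Om$ is biholomorphic to the ball \cite{DGZ12}. On a strictly pseudoconvex domain it tends to $1$ at the boundary \cite{DGZ16}; the sharp rate for smooth boundaries was found in \cite{FW} and \cite{DFW}. For the annulus $\{r<|z|<1\}$ it equals $\max(|z|,r/|z|)$, as shown by Ng, Tang and Tsai \cite{NTT}, so it is subharmonic.

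Forn{\ae}ss and Shcherbina \cite{FS} constructed a smooth strictly pseudoconvex domain in $\C^2$ whose squeezing function is not plurisubharmonic. It is a Reinhardt domain fibred over an annulus. Rong and Yang \cite{RY} gave further examples, among them a ball with finitely many complex hyperplanes removed and certain smooth planar domains close to a multiply punctured disc. All these domains are specially built, and we know of no convex example in the literature. This leads to the following questions.

\smallskip
\emph{Can plurisubharmonicity fail for convex domains, or close to the ball? Is its failure the exception or the rule?}
\smallskip

The first question is answered by an explicit example. For $x\in\C^n$, $n\ge2$, put
\[
u(x)=2+\cos(\re x_1)+\tfrac12\cos(\re x_2),\qquad\text{so that }\ \tfrac12\le u\le\tfrac72 .
\]

\begin{theorem}\label{convex}
Let $n\ge2$. There are $c,\lambda_0>0$ such that for all $\lambda\ge\lambda_0$ and $0<\eta\le\lambda^{-3}$ the domain
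\[
\Om=\{x\in\C^n:\ |x|^2+\eta\,u(\lambda x)<1\}
\]
is strongly convex with real-analytic boundary, and
\[
S_\Om(0)\ge1-4\eta,\qquad S_\Om(x)\le1-c\lambda^2\eta\quad\text{for }\ |x|=\frac{\lambda^2-1}{\lambda^2+1}.
\]
\end{theorem}

Fixing $\lambda$ with $c\lambda^2>4$ and letting $\eta\to0$, we get a real-analytic deformation of the ball in which the squeezing function fails to be subharmonic on every complex line through the origin.

For the second question we measure how badly the maximum principle fails. Let $M\ge1$. A nonempty open set $G\Subset\Om$, with boundary $bG$, is called an \emph{$M$-hill} of $\Om$ if
\[
\min_{bG}\,(1-S_\Om)>M\,\min_{\overline G}\,(1-S_\Om).
\]
In this case $S_\Om$ has a local maximum in $G$, and no strictly increasing function of $S_\Om$ is subharmonic, let alone plurisubharmonic, near $\overline G$.

Fix a closed ball $X\subset\C^n$ of any radius. For real $s\ge2$ let $C^s(X)$ be the closure of the smooth real functions in the $C^s$ norm (the H\"older norm if $s$ is not an integer). Let $\mathcal P^s$ consist of those $\rho\in C^s(X)$ which are positive on $bX$, have $\nabla\rho\ne0$ on $\{\rho=0\}$, and define a strictly pseudoconvex domain $\Om_\rho=\{\rho<0\}$. This is an open subset of a Banach space. Our main result is the following.

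\begin{theorem}\label{generic}
Let $n\ge2$ and $2\le s<4$.
\begin{itemize}
\item[\rm(a)] For all $\rho$ in an open dense subset of $\mathcal P^s$, the squeezing function of $\Om_\rho$ has a local maximum and is not plurisubharmonic.
\item[\rm(b)] For all $\rho$ in a dense $G_\delta$ subset of $\mathcal P^s$, every neighbourhood of every boundary point of $\Om_\rho$ contains $M$-hills for all $M$.
\item[\rm(c)] The bound $s<4$ in {\rm(b)} is optimal: every bounded strictly pseudoconvex domain with $C^4$ boundary has no $M$-hills once $M$ is large enough.
\end{itemize}
\end{theorem}

The strongly convex domains form an open subset of $\mathcal P^s$, so (a) and (b) hold within this class too. Part (c) is a short consequence of \cite{FW} and \cite{DFW}.

In one variable the boundary shape matters only through finitely many moduli, and a different argument is needed. It shows that the annulus formula of \cite{NTT} has no subharmonic analogue for any domain with one more hole.

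\begin{theorem}\label{planar}
Let $\Om\subset\C$ be a bounded domain whose boundary consists of three disjoint smooth Jordan curves. Then $S_\Om$ is not subharmonic in any collar of any of these curves.
\end{theorem}

As in \cite{FS}, we bound $S_\Om$ from above by means of invariant metrics and then contradict the maximum principle. The estimate in \cite{FS} uses the gap between the Carath\'eodory and Kobayashi metrics, which vanishes on convex domains. We use instead the failure of the parallelogram law for the Kobayashi metric, and we detect it by scaling in the manner of Pinchuk \cite{P}.

\section{Preliminaries}

We write $K_\Om(p,v)$ for the Kobayashi metric and $k_\Om$ for the Kobayashi distance, normalised by $K_{\B}(0,v)=|v|$ and $k_{\B}(0,x)=\artanh|x|$. Both decrease under holomorphic maps. The distance from $x$ to $b\Om$ is denoted by $d(x)$. The positive constants $c,C$ may change from line to line.

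We use three known results. In the first two, $\Om\subset\C^n$, $n\ge2$, is a bounded strictly pseudoconvex domain with $C^4$ boundary.

\smallskip\noindent
{\bf(A)} \cite[Theorem 1.1]{FW} \emph{One has $1-S_\Om\le Cd$ on $\Om$.}

\smallskip\noindent
{\bf(B)} \emph{For all $p,x\in\Om$,}
\[
1-\tanh k_\Om(p,x)\le \frac{C\,d(p)\,d(x)}{(d(p)+|p-x|^2)^2}.
\]
Indeed, by Balogh and Bonk \cite[Corollary 1.3]{BB}, $e^{-2k_\Om(p,x)}$ is comparable to
\[
d(p)\,d(x)\Big(d_H(\pi p,\pi x)+\max\big(\sqrt{d(p)},\sqrt{d(x)}\big)\Big)^{-4}.
\]
Here $\pi$ is a nearest point projection to $b\Om$, and $d_H$ is the Carnot--Carath\'eodory distance on $b\Om$, which dominates a multiple of the Euclidean distance.

\smallskip\noindent
{\bf(C)} \cite[Lemma 3]{FS}, see also \cite[Theorem 2.1]{DGZ16}. \emph{Let $\Om$ be a bounded domain, $Q\subset\Om$ compact and $\eps>0$. Then $|S_{\Ot}-S_\Om|<\eps$ on $Q$ for every subdomain $\Ot\supset Q$ whose boundary lies in a small enough neighbourhood of $b\Om$.}

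\smallskip
The next two lemmas are simple consequences of the Schwarz lemma. Arguments like those of Lemma \ref{soft} appear in \cite{DGZ12} and \cite{DFW}. The comparison of $K_\Om$ with a Euclidean norm in Lemma \ref{par} is in the spirit of Alexander \cite{A}.

\begin{lemma}\label{soft}
Let $\Om$ be a bounded domain and $p,q\in\Om$.
\begin{itemize}
\item[\rm(i)] $1-S_\Om(q)\ge\frac12e^{-2k_\Om(p,q)}\,(1-S_\Om(p))$.
\item[\rm(ii)] If $G\subset\Om$ is a subdomain containing $p$, then
\[
1-S_G(p)\le 1-S_\Om(p)+\sup_{x\in\Om\cap bG}\big(1-\tanh k_\Om(p,x)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f:\Om\to\B$ be an embedding with $f(q)=0$ and $r\B\subset f(\Om)$. The $k_{\B}$-ball with centre $f(p)$ and radius $\artanh r-k_\Om(p,q)$ lies in $r\B$. Composing $f$ with an automorphism of $\B$, we get $\artanh S_\Om(q)\le\artanh S_\Om(p)+k_\Om(p,q)$. Now use $e^{-2\artanh S}=(1-S)/(1+S)$.

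(ii) Let $1-t$ be the supremum, and let $f:\Om\to\B$ be an embedding with $f(p)=0$ and $r\B\subset f(\Om)$. For $|y|<rt$ we have $\tanh k_\Om(p,f^{-1}(y))\le|y|/r<t$. So the connected set $f^{-1}(rt\B)$ misses $bG$ and lies in $G$. Hence $S_G(p)\ge tS_\Om(p)$, which gives the claim.
\end{proof}

\begin{lemma}\label{par}
Let $\Om$ be a bounded domain, $p\in\Om$, $v_1,v_2\in\C^n$ and $v_\pm=(v_1\pm v_2)/\sqrt2$. Then
\[
S_\Om(p)^2\big(K_\Om(p,v_1)^2+K_\Om(p,v_2)^2\big)\le K_\Om(p,v_+)^2+K_\Om(p,v_-)^2 .
\]
\end{lemma}

\begin{proof}
If $f$ is an embedding with $f(p)=0$ and $r\B\subset f(\Om)\subset\B$, then
$rK_\Om(p,v)\le|f'(p)v|\le K_\Om(p,v)$ for all $v$. The norm $|f'(p)v|$ satisfies the parallelogram law.
\end{proof}

We now turn to domains close to the ball. Let $a$ be a real continuous function near $\overline{\B}$, and let $\eps_j$ be positive numbers tending to $0$. We say that domains $D_j$ have \emph{profile $a$ at rate $\eps_j$} if $0\in D_j\subset(1+o(1))\B$ and
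\[
1-|Z|^2=\eps_j\,(a(Z)+o(1))\qquad\text{uniformly for }Z\in bD_j .
\]
Then $bD_j$ tends to the unit sphere, and every compact subset of $\B$ lies in $D_j$ for large $j$. For a unit vector $v$ put $\widehat a(v)=\frac1{2\pi}\int_0^{2\pi}a(e^{i\theta}v)\,d\theta$.

\begin{lemma}\label{var}
If the $D_j$ have profile $a$ at rate $\eps_j$, then for every unit vector $v$
\[
K_{D_j}(0,v)^2=1+\eps_j\,\widehat a(v)+o(\eps_j).
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and choose a holomorphic polynomial $h$ with $|\re h(\zeta)-a(\zeta v)|<\kappa$ for $|\zeta|=1$. Then $|\re h(0)-\widehat a(v)|<\kappa$.

Consider the discs $g_j(\zeta)=\zeta\exp\big(-\frac12\eps_j(h(\zeta)+3\kappa)\big)v$. Uniformly for $|\zeta|\le1$,
\[
1-|g_j|^2-\eps_j\,a(g_j)=1-|\zeta|^2+\eps_j\big[\,|\zeta|^2(\re h(\zeta)+3\kappa)-a(\zeta v)\big]+o(\eps_j).
\]
The bracket exceeds $\kappa$ on a fixed annulus $r\le|\zeta|\le1$, and for $|\zeta|\le r$ the term $1-|\zeta|^2$ dominates. So for large $j$ the left side is at least $\kappa\eps_j/2$. The disc therefore misses $bD_j$ and lies in $D_j$. This gives $K_{D_j}(0,v)^2\le\exp\big(\eps_j(\widehat a(v)+4\kappa)\big)$.

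Next put $F_j(Z)=\zeta\exp\big(\frac12\eps_j(h(\zeta)-3\kappa)\big)$, where $\zeta=\langle Z,v\rangle$. On a fixed neighbourhood of the circle $\{e^{i\theta}v\}$ we have $\re h(\zeta)<a(Z)+2\kappa$. At the points of $bD_j$ in this neighbourhood,
\[
|F_j|^2\le|Z|^2\exp\big(\eps_j(a(Z)-\kappa)\big)=1-\kappa\eps_j+o(\eps_j).
\]
At the other points of $bD_j$ we have $|\zeta|\le1-c$ for large $j$. Hence $|F_j|<1$ on $bD_j$, and so on $D_j$. Since $F_j(0)=0$, we get $K_{D_j}(0,v)^2\ge\exp\big(\eps_j(\widehat a(v)-4\kappa)\big)$. As $\kappa$ was arbitrary, the lemma follows.
\end{proof}

For $(z,w)\in\C^{n-1}\times\C$ and $\delta>0$ let
\[
\Psi(z,w)=\Big(\frac{2z}{1+w},\frac{1-w}{1+w}\Big),\qquad
\Theta_\delta(z,w)=\Psi\Big(\frac z{\sqrt\delta},\frac w\delta\Big).
\]
Both maps take $\{\re w>|z|^2\}$ biholomorphically onto $\B$. We have $\Theta_1=\Psi$ and $\Theta_\delta(0,\delta)=0$. If $Z=(Z',Z_n)=\Theta_\delta(z,w)$, then
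\begin{equation}\label{cayley}
\frac{Z'}{1+Z_n}=\frac z{\sqrt\delta},\qquad
|1+Z_n|^2=\frac{4\delta^2}{|\delta+w|^2},\qquad
1-|Z|^2=|1+Z_n|^2\,\frac{\re w-|z|^2}{\delta}.
\end{equation}

The profiles that we shall meet have the following form. Let $\theta_1,\theta_2$ be real, let $\ell_1,\ell_2$ be complex linear forms on $\C^{n-1}$, not both zero, and put
\begin{equation}\label{profile}
\begin{aligned}
U(z)&=2+\cos(\theta_1+\re\ell_1(z))+\tfrac12\cos(\theta_2+\re\ell_2(z)),\\
a(Z)&=|1+Z_n|^2\,U\Big(\frac{Z'}{1+Z_n}\Big).
\end{aligned}
\end{equation}
Since $U$ is bounded, $a$ extends continuously by $0$ to $\{Z_n=-1\}$.

\begin{lemma}\label{model}
If the $D_j$ have a profile of the form \eqref{profile} at rate $\eps_j$, then
\[
\liminf_{j\to\infty}\,(1-S_{D_j}(0))/\eps_j>0 .
\]
\end{lemma}

\begin{proof}
Let $m$ be the sum of the constant terms of $U$, that is, of $2$ and the term with $\ell_k=0$ if there is one. Choose $z_0$ at which the first nonconstant cosine equals $1$. Then $U(z_0)\ge m+\frac12$. Choose also a unit vector $e\in\C^{n-1}$ with $\ell_k(e)\ne0$ whenever $\ell_k\ne0$.

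For $t>0$ the map
\[
\Lambda(z,w)=\big(z_0+tz,\ t^2w+2t\langle z,z_0\rangle+|z_0|^2\big)
\]
multiplies $\re w-|z|^2$ by $t^2$. Hence $\varphi=\Psi\circ\Lambda\circ\Psi^{-1}$ is an automorphism of $\B$. Like every automorphism, it is biholomorphic near $\overline{\B}$ and satisfies $1-|\varphi|^2=J\cdot(1-|Z|^2)$ with $J$ smooth and positive there. By \eqref{cayley}, $J=t^2|1+\varphi_n|^2/|1+Z_n|^2$. So the domains $\varphi^{-1}(D_j)$ have, at rate $\eps_j$, the profile $(a\circ\varphi)/J=t^{-2}a_t$, where
\[
a_t(Z)=|1+Z_n|^2\,U\Big(z_0+\frac{tZ'}{1+Z_n}\Big).
\]

Take $v_1=(0,1)$ and $v_2=(e,0)$, so that $v_\pm=(\pm e,1)/\sqrt2$. Clearly $\widehat{a_t}(v_1)=2U(z_0)$. On the circles through $v_2$ and $v_\pm$, the quotient $Z'/(1+Z_n)$ equals $e^{i\theta}e$ and $\pm e^{i\theta}e/(\sqrt2+e^{i\theta})$ respectively. On these circles each nonconstant cosine thus has the form $\cos(\mathrm{const}+t\psi(\theta))$, with $\psi$ real-analytic and nonconstant. By the Riemann--Lebesgue lemma its contribution to the mean tends to $0$ as $t\to\infty$. The means of $|1+Z_n|^2$ over these circles are $1$ and $\frac32$. Therefore
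\[
\gamma_t:=\widehat{a_t}(v_1)+\widehat{a_t}(v_2)-\widehat{a_t}(v_+)-\widehat{a_t}(v_-)
\ \longrightarrow\ 2U(z_0)+m-3m\ge1 .
\]
Fix $t$ with $\gamma_t>0$. Lemmas \ref{par} and \ref{var}, applied to $\varphi^{-1}(D_j)$, give
\[
1-S_{D_j}(\varphi(0))^2\ge\frac{\gamma_t}{2t^2}\,\eps_j+o(\eps_j).
\]
The distances $k_{D_j}(0,\varphi(0))$ are bounded, so Lemma \ref{soft}(i) finishes the proof.
\end{proof}

\section{Examples in several variables}

We begin with the ball, where the scaling produces no error terms.

\begin{proof}[Proof of Theorem \ref{convex}]
The real Hessian of $\eta u(\lambda x)$ is $O(\eta\lambda^2)=O(1/\lambda)$. So for large $\lambda$ the domain $\Om$ is strongly convex with real-analytic boundary. Since $\{|x|^2<1-4\eta\}\subset\Om\Subset\B$, we have $S_\Om(0)\ge1-4\eta$.

Suppose that the other estimate fails. Then there are sequences $\lambda\to\infty$, $0<\eta\le\lambda^{-3}$ and $\xi\in b\B$ (we omit the index) such that
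\begin{equation}\label{contra}
\frac{1-S_\Om(q)}{\eta/\delta}\to0,\qquad\text{where }\ \delta=\lambda^{-2},\quad q=\frac{1-\delta}{1+\delta}\,\xi .
\end{equation}
Choose a unitary map $R$ with $R(0,1)=\xi$, and introduce coordinates $(z,w)$ on $\B$ by $x=R\Psi(z,w)$. Then $q$ has coordinates $(0,\delta)$, we have $|z|^2<\re w$ on $\B$, and
\[
x=\xi+Lz+O(|w|)\quad\text{near }\xi,\qquad Lz=R(2z,0).
\]
After passing to a subsequence, $L$ converges to an injective map $L_*$, and $\lambda\re\xi_k\to\theta_k$ modulo $2\pi$ for $k=1,2$. Let $\ell_1,\ell_2$ be the first two components of $L_*$. They are not both zero, because the range of $L_*$ is a complex hyperplane. Define $U$ and $a$ by \eqref{profile}.

Let $D=\Theta_\delta(\Om)\subset\B$ and $\eps=\eta/(4\delta)$; note that $\eps\to0$. On $b\Om$ we have $\re w-|z|^2=\frac14|1+w|^2\eta\,u(\lambda x)$. By \eqref{cayley}, on $bD$ this gives
\[
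\frac{1-|Z|^2}{\eps}-a(Z)=|1+Z_n|^2\Big(|1+w|^2u(\lambda x)-U\big(z/\sqrt\delta\big)\Big).
\]
Fix $N>1$. Where $|w|\le N\delta$, we have $|z/\sqrt\delta|\le\sqrt N$ and $\lambda x=\lambda\xi+L(z/\sqrt\delta)+O(N\sqrt\delta)$, so the right side tends to $0$ uniformly. Where $|w|\ge N\delta$, it is bounded in modulus by
\[
C\delta^2(1+|w|^2)/|w|^2\le C(N^{-2}+\delta^2).
\]
As $N$ is arbitrary, the domains $D$ have profile $a$ at rate $\eps$. Since $S_\Om(q)=S_D(0)$, Lemma \ref{model} contradicts \eqref{contra}.
\end{proof}

Now let $\rho\in\mathcal P^s$ be smooth, where $2\le s<4$. Put $\Om=\Om_\rho$, and let $\nu$ be the outer unit normal of $b\Om$. The function $d$ will always refer to this domain. Fix $\xi_0\in b\Om$. For large $\lambda$ set
\[
\delta=\lambda^{-2},\qquad \tau=\frac1{\log\lambda},\qquad \eta=\delta^2(\log\lambda)^2,\qquad
A(x)=\eta\,(\tau+|x-\xi_0|^2),
\]
and
\[
\rho_\lambda(x)=\rho(x)+A(x)\,u(\lambda x).
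\]
We have $\|\rho_\lambda-\rho\|_{C^s}\le C\eta\lambda^s=C\lambda^{s-4}(\log\lambda)^2$. Hence $\rho_\lambda\to\rho$ in $\mathcal P^s$. This is the only place where $s<4$ is needed.

We call $\Ot=\Om_{\tilde\rho}$ \emph{$\lambda$-admissible} if $\tilde\rho\in\mathcal P^s$ and $\sup_X|\tilde\rho-\rho_\lambda|<\delta^3$. This is an open condition on $\tilde\rho$. Since $A\ge\delta^2\log\lambda$, it implies
\begin{equation}\label{adm}
\tilde\rho(x)=\rho(x)+A(x)\,(u(\lambda x)+o(1))
\end{equation}
uniformly as $\lambda\to\infty$. In particular, for large $\lambda$,
\begin{equation}\label{incl}
\{x\in\Om:d(x)>\delta/2\}\subset\Ot\Subset\Om,\qquad d\le CA\ \text{ on }b\Ot .
\end{equation}

\begin{lemma}\label{layer}
There is $c>0$ such that for all large $\lambda$, all $\lambda$-admissible $\Ot$ and all $\xi\in b\Om$,
\[
1-S_{\Ot}(\xi-\delta\nu(\xi))\ge c\,A(\xi)/\delta .
\]
\end{lemma}

\begin{proof}
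We first choose coordinates. Near each $\xi\in b\Om$ there are holomorphic coordinates $(z,w)$ and a smooth function $\mu>0$ such that
\begin{equation}\label{normal}
\begin{aligned}
-\rho&=\mu\cdot\big(\re w-|z|^2+O(|z|^4+|w|^2)\big),\\
x&=\xi+Lz-w\nu(\xi)+O(|z|^2+|w|^2).
\end{aligned}
\end{equation}
Here $L$ is an isomorphism of $\C^{n-1}$ onto the complex tangent space at $\xi$. The size of the neighbourhood, the error terms, and the bounds for $L$, $L^{-1}$, $\mu$, $1/\mu$, $\nabla\mu$ are uniform in $\xi$.

This is the first step of the Chern--Moser normalisation \cite{CM}, which we recall. Start from $x=\xi+Lz-w\nu(\xi)$, with $L$ normalising the Levi form, and write $b\Om$ as a graph over $(z,\im w)$. A substitution $w\mapsto w-P_2(z)$ removes the pluriharmonic quadratic term. A substitution $w\mapsto w+iwl(z)$ with $l$ linear, together with a change of $\mu$, removes the term $\im w\,\re l(z)$. The remaining cubic terms have the form $\re P_3(z)+2\re\langle P(z),z\rangle$, with $P_3$ cubic and $P$ quadratic holomorphic. They are removed by $w\mapsto w-P_3(z)$, $z\mapsto z+P(z)$. All these substitutions fix the line $z=0$ pointwise, so the point $q=\xi-\delta\nu(\xi)$ has coordinates $(0,\delta)$.

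Fix $r_0>0$, independent of $\xi$, so small that $\re w\ge\frac12(|z|^2-|w|)$ on $\overline\Om\cap\overline W$, where $W=\{|z|^2<4r_0,\ |w|<r_0\}$. On $\overline\Om\cap\overline W$ we then have
\begin{equation}\label{local}
|z|^2\le3|w|,\qquad |x-\xi|^2\le C|w|,\qquad |\delta+w|\ge\tfrac12(\delta+|w|).
\end{equation}
So $\Theta_\delta$ is biholomorphic near this set. By \eqref{cayley}, \eqref{normal} and \eqref{local}, the point $Z=\Theta_\delta(z,w)$ satisfies
\begin{equation}\label{scaled}
|1+Z_n|^2\le\frac{16\delta^2}{(\delta+|w|)^2},\qquad
1-|Z|^2=|1+Z_n|^2\,\frac{-\rho(x)}{\mu(x)\,\delta}+O(\delta).
\end{equation}

Suppose now that the lemma is false. Then there are sequences $\lambda\to\infty$, $\Ot$ and $\xi$ such that
\begin{equation}\label{contra2}
1-S_{\Ot}(q)=o(\eps),\qquad\text{where }\ \eps=\frac{A(\xi)}{\mu(\xi)\,\delta}.
\end{equation}
Since $c\delta\log\lambda\le\eps\le C\delta(\log\lambda)^2$, we have $\eps\to0$ and $\delta=o(\eps)$. Pass to a subsequence along which $L$ converges and $\lambda\re\xi_1$, $\lambda\re\xi_2$ converge modulo $2\pi$. Define $U$ and $a$ from the limits as in the proof of Theorem \ref{convex}. Let $\Om'$ be the component of $\Ot\cap W$ containing $q$, and let $D=\Theta_\delta(\Om')$.

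We claim that the domains $D$ have profile $a$ at rate $\eps$. Clearly $0\in D$, and $D\subset(1+O(\delta))\B$ by \eqref{scaled}. By \eqref{local}, at a point of $b\Om'$ either $|w|=r_0$ or $\tilde\rho=0$. In the first case \eqref{scaled} gives $1-|Z|^2=O(\delta)=o(\eps)$ and $a(Z)=O(\delta^2)$, as required. In the second case \eqref{adm} and \eqref{scaled} give
\[
\frac{1-|Z|^2}{\eps}-a(Z)=|1+Z_n|^2\Big(\beta(x)\,(u(\lambda x)+o(1))-U\big(z/\sqrt\delta\big)\Big)+o(1),
\]
where $\beta(x)=A(x)\mu(\xi)/(A(\xi)\mu(x))$. The function $\sqrt{A/\eta}$ is $1$-Lipschitz and at least $\sqrt\tau$. Hence
\[
\Big|\sqrt{A(x)/A(\xi)}-1\Big|\le|x-\xi|/\sqrt\tau\le C\sqrt{|w|/\tau}.
\]
Fix $N>1$, and note that $\delta/\tau\to0$. Where $|w|\le N\delta$, we have $\beta\to1$, $|z/\sqrt\delta|\le\sqrt{3N}$ and $\lambda x=\lambda\xi+L(z/\sqrt\delta)+O(N\sqrt\delta)$. So the right side tends to $0$ uniformly there. Where $|w|\ge N\delta$, it is bounded in modulus by
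\[
C\,\frac{\delta^2}{|w|^2}\Big(1+\frac{|w|}\tau\Big)+o(1)\le C\Big(\frac1{N^2}+\frac\delta\tau\Big)+o(1).
\]
As $N$ is arbitrary, the claim follows.

By Lemma \ref{model}, $1-S_{\Om'}(q)\ge c\eps$ far out in the subsequence. The set $\Ot\cap b\Om'$ lies in $\{|w|=r_0\}$, at distance at least $c$ from $q$. Since $k_{\Ot}\ge k_\Om$, Lemma \ref{soft}(ii) and (B) give
\[
c\eps\le1-S_{\Om'}(q)\le1-S_{\Ot}(q)+C\delta .
\]
This contradicts \eqref{contra2}, because $\delta=o(\eps)$.
\end{proof}

\begin{lemma}\label{hill}
Assume that $\Om$ is not biholomorphic to the ball. Let $V$ be a neighbourhood of $\xi_0$ and let $M\ge1$. Then for all large $\lambda$ every $\lambda$-admissible domain has an $M$-hill contained in $V$.
\end{lemma}

\begin{proof}
Fix $r>0$ so small that the points $\xi-t\nu(\xi)$, with $\xi\in b\Om$ and $0\le t\le2r$, parametrise a collar on which $d=t$, and that
\[
G=\{\xi-t\nu(\xi):\ \xi\in b\Om,\ |\xi-\xi_0|<r,\ \delta<t<r\}
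\]
lies in $V$ for every $\delta$. By \eqref{incl}, $G\Subset\Ot$, and $\Ot$ contains the ball with centre $\xi-r\nu(\xi)$ and radius $r-\delta/2$. Comparison with this ball gives
\begin{equation}\label{radial}
k_{\Ot}\big(\xi-t\nu(\xi),\,\xi-t'\nu(\xi)\big)\le\tfrac12\log(t'/t)+\log2\qquad(\delta\le t\le t'\le r).
\end{equation}
Since $S_\Om<1$, it follows from (C) that $1-S_{\Ot}\ge c$ on $\{d=r\}$ for large $\lambda$. Starting from this estimate, Lemma \ref{soft}(i) and \eqref{radial} give $1-S_{\Ot}\ge ct$ at $\xi-t\nu(\xi)$. Starting from Lemma \ref{layer} instead, they give $1-S_{\Ot}\ge cA(\xi)/t$ at the same point. Thus
\[
1-S_{\Ot}(\xi-t\nu(\xi))\ge c\Big(t+\frac{A(\xi)}t\Big)\qquad(\delta\le t\le r).
\]
The boundary of $G$ has three parts. For $t=\delta$ the last bracket is at least $\eta\tau/\delta=\delta\log\lambda$. For $|\xi-\xi_0|=r$ it is at least $2\sqrt{A(\xi)}\ge2r\delta\log\lambda$. For $t=r$ it is at least $r$. Hence
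\begin{equation}\label{rim}
1-S_{\Ot}\ge c\,\delta\log\lambda\qquad\text{on }bG .
\end{equation}

Now put $\sigma=\sqrt{\eta\tau}=\delta\sqrt{\log\lambda}$ and $p=\xi_0-\sigma\nu(\xi_0)\in G$. For $x\in b\Ot$, \eqref{incl} and $\sigma^2\le\tau$ give $d(x)\le C\eta(\tau+|x-p|^2)$. So by (B),
\[
1-\tanh k_\Om(p,x)\le C\eta\,\frac{\tau+|x-p|^2}{\sigma+|x-p|^2}\le C\Big(\frac{\eta\tau}\sigma+\eta\Big)\le C\sigma .
\]
Lemma \ref{soft}(ii), applied to $\Ot\subset\Om$, and (A) now yield
\[
1-S_{\Ot}(p)\le C\sigma=C\delta\sqrt{\log\lambda}.
\]
Together with \eqref{rim}, this shows that $G$ is an $M$-hill for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal N$ be the set of smooth $\rho\in\mathcal P^s$ for which $\Om_\rho$ is not biholomorphic to the ball. For every smooth $\rho$, Lemma \ref{layer} shows that $\rho_\lambda\in\mathcal N$ for large $\lambda$. Hence $\mathcal N$ is dense in $\mathcal P^s$.

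(a) Let $\rho\in\mathcal N$. By Lemma \ref{hill}, for large $\lambda$ the function $\rho_\lambda$ is an interior point of the set of those $\tilde\rho$ for which $\Om_{\tilde\rho}$ has a $1$-hill. Since $\rho_\lambda\to\rho$, this set has dense interior.

(b) Let $V$ be an open ball with rational centre and radius, let $V'$ be the concentric ball of twice the radius, and let $M$ be a positive integer. Let $\mathcal A(V,M)$ be the set of $\rho\in\mathcal P^s$ such that either $b\Om_\rho$ misses $\overline V$, or $\Om_\rho$ has an $M$-hill contained in $V'$. Take $\rho\in\mathcal N$. If $b\Om_\rho$ misses $\overline V$, then $\rho$ is an interior point of $\mathcal A(V,M)$. Otherwise Lemma \ref{hill}, with $\xi_0\in b\Om_\rho\cap\overline V$, shows that $\rho$ is a limit of interior points. So each of the countably many sets $\mathcal A(V,M)$ has dense interior. By Baire's theorem the intersection of these interiors is a dense $G_\delta$ set, and its elements have the required property.

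(c) Let $\Om$ have $C^4$ boundary. If $\Om$ is biholomorphic to the ball, then $S_\Om\equiv1$ and there are no hills. Otherwise $cd\le1-S_\Om\le Cd$ on $\Om$. The upper bound is (A). The lower bound is the result of \cite{DFW}; it also follows from Lemma \ref{soft}(i) and interior tangent balls, as in the proof of Lemma \ref{hill}. The function $d$ has no local minimum in $\Om$, so for every nonempty open $G\Subset\Om$
\[
\min_{bG}\,(1-S_\Om)\le C\min_{bG}d=C\min_{\overline G}d\le\frac Cc\,\min_{\overline G}\,(1-S_\Om).
\]
Thus there are no $M$-hills with $M\ge C/c$.
\end{proof}

\section{Examples in the plane}

Potential theory was applied to planar squeezing functions by Gumenyuk and Roth \cite{GR}. Solynin \cite[Lemma 1]{S} proved that a slit disc whose slits lie on a single circle is extremal among embeddings with the same outer boundary. The new point below is a whole interval of upper bounds which are sharp at such configurations. It forces the graph of $S_\Om$ to have a concave edge.

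\begin{proof}[Proof of Theorem \ref{planar}]
Let $\Gamma_0$ be any of the boundary curves, and let $\Gamma_1,\Gamma_2$ be the other two. By conformal invariance we may assume that they are analytic. The \emph{flux} of a function through a boundary curve is the integral of its outer normal derivative $\partial_\nu$ over that curve.

Consider the two-dimensional space of harmonic functions which vanish on $\Gamma_0$ and are constant on $\Gamma_1$ and on $\Gamma_2$. If such a function has zero flux through $\Gamma_1$ and $\Gamma_2$, then its Dirichlet integral vanishes, so it is zero. Hence the space has a basis $h_1,h_2$ in which $h_k$ has flux $2\pi$ through $\Gamma_k$ and flux $0$ through $\Gamma_{3-k}$.

If $f$ is an embedding of $\Om$ into the unit disc $\Delta$ with $f(p)=0$, and $h$ is harmonic, then Green's formula for $\phi=-\log|f|$ reads
\begin{equation}\label{green}
\int_{b\Om'}(\phi\,\partial_\nu h-h\,\partial_\nu\phi)\,ds=2\pi h(p)
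\end{equation}
on every smooth domain $\Om'\Subset\Om$ containing $p$.

First let $f$ be the classical map of $\Om$ onto $\Delta$ slit along two circular arcs centred at $0$, with $f(p)=0$ and $\Gamma_0$ going to the unit circle. In this case \eqref{green} holds with $\Om'=\Om$. The function $\phi$ vanishes on $\Gamma_0$, and it is constant with zero flux on $\Gamma_1$ and $\Gamma_2$. Taking $h=h_k$, we find $\phi=h_k(p)$ on $\Gamma_k$. Therefore
\begin{equation}\label{lower}
S_\Om\ge\exp(-\max(h_1,h_2)).
\end{equation}
In particular $S_\Om\to1$ at $\Gamma_0$.

Next let $h=\alpha h_1+(1-\alpha)h_2$, and assume that
\begin{equation}\label{signs}
\partial_\nu h<0\ \text{ on }\Gamma_0,\qquad \partial_\nu h>0\ \text{ on }\Gamma_1\cup\Gamma_2 .
\end{equation}
Let $f$ be any embedding with $f(p)=0$ and $r\Delta\subset f(\Om)\subset\Delta$ for which $\Gamma_0$ corresponds to the outer boundary of $f(\Om)$. We claim that
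\begin{equation}\label{upper}
r\le e^{-h(p)}.
\end{equation}
Apply \eqref{green} to the domain bounded by level curves $\Gamma_k'$ of $h$ close to $\Gamma_k$, $k=0,1,2$, and let these curves tend to $b\Om$. The signs \eqref{signs} persist on them. The curves $f(\Gamma_1')$ and $f(\Gamma_2')$ do not wind around $0$, so $\phi$ has zero flux through $\Gamma_1'$ and $\Gamma_2'$, and flux $-2\pi$ through $\Gamma_0'$. As $h\to0$ on $\Gamma_0'$, the integral of $h\,\partial_\nu\phi$ tends to $0$. On $\Gamma_0'$ we have $\phi\,\partial_\nu h\le0$. On $\Gamma_1'\cup\Gamma_2'$ we have $\phi\le-\log r+o(1)$, because $f^{-1}(r'\overline\Delta)$ is compact in $\Om$ for every $r'<r$. There $\partial_\nu h$ is positive with total integral $2\pi$. Hence $2\pi h(p)\le-2\pi\log r$, which is \eqref{upper}.

By Hopf's lemma, \eqref{signs} holds for the positive multiple $H=\alpha_0h_1+(1-\alpha_0)h_2$ of the harmonic measure of $\Gamma_1\cup\Gamma_2$. It therefore also holds for $H\pm\kappa g$, where $g=h_1-h_2$ and $\kappa>0$ is small.

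It remains to consider embeddings for which $\Gamma_k$, $k\in\{1,2\}$, corresponds to the outer boundary. To these we apply \eqref{upper} with the roles of $\Gamma_0$ and $\Gamma_k$ exchanged, taking for $h$ the corresponding multiple of the harmonic measure of $b\Om\setminus\Gamma_k$. This function is a positive constant on $\Gamma_0$. So $r$ stays away from $1$ as $p\to\Gamma_0$, and by \eqref{lower} these embeddings do not affect $S_\Om$ near $\Gamma_0$. We conclude that near $\Gamma_0$
\begin{equation}\label{edge}
\exp(-\max(h_1,h_2))\le S_\Om\le\exp(-H-\kappa|g|).
\end{equation}

The function $g$ is not identically zero, it vanishes on $\Gamma_0$, and its flux through $\Gamma_0$ is $0$. By Hopf's lemma it changes sign in every collar of $\Gamma_0$. Its zeros are not isolated, whereas its critical points are. So every collar contains a point $p$ with $g(p)=0$ and $\nabla g(p)\ne0$. At this point the two sides of \eqref{edge} agree, so $S_\Om(p)=e^{-H(p)}$. The upper bound in \eqref{edge} then gives
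\[
\frac1{2\pi}\int_0^{2\pi}S_\Om(p+te^{i\theta})\,d\theta\le S_\Om(p)\Big(1-\frac{2\kappa}\pi\,|\nabla g(p)|\,t+O(t^2)\Big)<S_\Om(p)
\]
for small $t>0$. Hence $S_\Om$ is not subharmonic in the collar.
\end{proof}

\begin{remark}
Two questions are not settled here. Theorem \ref{generic}(c) excludes only high hills, so it does not show that the bound $s<4$ is needed in part (a). For $s\ge4$ we have proved only that the ball is a $C^s$ limit of domains with non-plurisubharmonic squeezing function (Theorem \ref{convex}), and we do not know whether such domains are dense in $\mathcal P^s$. We also do not know whether Theorem \ref{planar} has an analogue for all domains with four or more boundary curves.
\end{remark}

\end{document}
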